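\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\G}{\Gamma}
\newcommand{\MM}{\widetilde{M}}

\begin{document}

\title{Embedding theorems for Bergman spaces via potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pel\'aez and R\"atty\"a described the measures $\mu$ for which $f\mapsto f^{(n)}$ is bounded from the Bergman space $A^p_\om$ into $L^q(\mu)$, where $\om$ is a radial weight with a doubling tail, $n\ge0$ and $0<p,q<\infty$. We give a short proof of their complete result. Two pointwise estimates for a positive potential and a Vitali selection take the place of the duality, factorization and atomic decomposition of tent spaces.
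\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Pel\'aez and R\"atty\"a~\cite{PR} that identifies the positive Borel measures $\mu$ on the unit disc $\D$ for which
    \begin{equation}\label{eq:main}
    \|f^{(n)}\|_{L^q(\mu)}\le C\|f\|_{A^p_\om},\quad f\in A^p_\om.
    \end{equation}
Here $0<p,q<\infty$, $n\ge0$ is an integer, and $A^p_\om$ is the space of analytic functions in $L^p_\om=L^p(\om\,dA)$, where $dA=dx\,dy/\pi$. The weight $\om$ is in the class $\DD$: it is radial and integrable, and $\widehat\om(x)=\int_x^1\om(y)\,dy$ satisfies $0<\widehat\om(x)\le C\widehat\om(\frac{1+x}{2})$ on $[0,1)$.

Luecking settled \eqref{eq:main} for the standard Bergman spaces~\cite{Lu85,Lu93} and for the Hardy spaces~\cite{Lu91}, in the latter case by means of the tent spaces of Coifman, Meyer and Stein~\cite{CMS}. To reach the class $\DD$, the paper~\cite{PR} develops a weighted version of that theory. For $n=0$, a different proof of the case $q\ge p$ appears in~\cite{Pel}, and the case $q<p$ is revisited in~\cite{PRS} on the basis of the tent space lemmas of~\cite{PR}. Tent space duality also underlies the recent treatment~\cite{LLYZ} of the Hardy space problem. In the present proof, tent spaces serve only to state the result.

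For nonzero $a$ and $\z$, the Carleson square, the lens and the tent are the sets
    \begin{align*}
    S(a)&=\left\{z\in\D:|z|\ge|a|,\ |\arg(z/a)|\le\tfrac12(1-|a|)\right\},\\
    \G(\z)&=\left\{z\in\D\setminus\{0\}:|\arg(z/\z)|<\tfrac12(1-|z/\z|)\right\},\\
    T(a)&=\left\{\z\in\D\setminus\{0\}:a\in\G(\z)\right\},
    \end{align*}
and $\Delta(a,r)$ is the pseudohyperbolic disc of center $a$ and radius $r$. Write $\om(E)=\int_E\om\,dA$ and
    $$
    M_{\om,\alpha}(\mu)(\z)=\sup_{a:\,\z\in S(a)}\frac{\mu(S(a))}{\om(S(a))^\alpha},\qquad
    B_\mu(\z)=\int_{\G(\z)}\frac{d\mu(a)}{\om(T(a))},
    $$
with $M_\om=M_{\om,1}$. We take $\mu$ to be finite on compact sets. This matters only at the origin, which these two functions ignore: if $\mu(\{0\})<\infty$ and $\mu$ is infinite on a compact set, then all the conditions in both theorems fail. When \eqref{eq:main} holds with $n=0$, $\mu$ is called a $q$-Carleson measure for $A^p_\om$.

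\begin{theorem}[\cite{PR}]\label{thm:1}
Suppose that $0<p,q<\infty$, $\om\in\DD$ and $0<r<1$.
\begin{itemize}
\item[\rm(a)] For $q<p$, these statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\mu$ is a $q$-Carleson measure for $A^p_\om$;
\item[\rm(ii)] $B_\mu\in L^{p/(p-q)}_\om$;
\item[\rm(iii)] $M_\om(\mu)\in L^{p/(p-q)}_\om$.
\end{itemize}
\item[\rm(b)] The $p$-Carleson measures for $A^p_\om$ are exactly those with $M_\om(\mu)\in L^\infty$.
\item[\rm(c)] For $q>p$, these statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\mu$ is a $q$-Carleson measure for $A^p_\om$;
\item[\rm(ii)] $M_{\om,q/p}(\mu)\in L^\infty$;
\item[\rm(iii)] $\mu(\Delta(z,r))\lesssim\om(S(z))^{q/p}$ for almost every $z$.
\end{itemize}
\end{itemize}
\end{theorem}

The result for derivatives needs more notation. Let $dh(z)=(1-|z|^2)^{-2}dA(z)$, and let $A_s(\Phi)(\z)$ be the norm of $\Phi$ in $L^s(\G(\z),h)$, $1\le s\le\infty$. For $t<\infty$, the condition $\Phi\in T^t_s(h,\om)$ means that $A_s(\Phi)\in L^t_\om$. For $s<\infty$, the condition $\Phi\in T^\infty_s(h,\om)$ means that
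    $$
    \z\mapsto\sup_{b\in\G(\z)}\frac1{\om(T(b))}\int_{T(b)}|\Phi(a)|^s\om(T(a))\,dh(a)
    $$
is in $L^\infty$. Finally, put
    $$
    \Phi_\mu(z)=\frac{\mu(\Delta(z,r))}{\om(S(z))(1-|z|)^{nq}}.
    $$

\begin{theorem}[\cite{PR}]\label{thm:2}
Suppose that $0<p,q<\infty$, $\om\in\DD$, $0<r<1$ and $n\ge1$.
\begin{itemize}
\item[\rm(a)] The inequality \eqref{eq:main} is equivalent to
\begin{itemize}
\item[\rm(i)] $\Phi_\mu\in T^{p/(p-q)}_{2/(2-q)}(h,\om)$ when $q<\min\{2,p\}$;
\item[\rm(ii)] $\Phi_\mu\in T^{\infty}_{2/(2-p)}(h,\om)$ when $q=p<2$;
\item[\rm(iii)] $\Phi_\mu\in T^{p/(p-q)}_{\infty}(h,\om)$ when $2\le q<p$.
\end{itemize}
\item[\rm(b)] For $q>p$, and for $q=p\ge2$, these statements are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{eq:main} holds;
\item[\rm(ii)] $\mu(S(z))\lesssim\om(S(z))^{q/p}(1-|z|)^{nq}$ for almost every $z$;
\item[\rm(iii)] $\mu(\Delta(z,r))\lesssim\om(S(z))^{q/p}(1-|z|)^{nq}$ for almost every $z$.
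\end{itemize}
\end{itemize}
\end{theorem}

The proof is organized around the potential
    \begin{equation}\label{eq:U}
    U(z)=\int_\D k_a(z)\,d\nu(a),\qquad k_a(z)=\left(\frac{1-|a|}{|1-\overline az|}\right)^\lambda.
    \end{equation}
The triangle inequality shows that $U$ obeys a Harnack inequality and a maximum principle. These give, for every $t>0$ and large $\lambda$,
    $$
    \int_\D U^t\om\,dA\asymp\int_\D U(a)^{t-1}\om(T(a))\,d\nu(a)\asymp\int_\D\nu(\G(\z))^t\om(\z)\,dA(\z).
    $$
The equivalence of the outer terms is a central lemma of~\cite{PR}. It is deduced there from the weighted maximal theorem if $t>1$, and from the atomic decomposition, hence from factorization and a stopping time, if $t<1$. Inserting the middle term reduces the proof to a few lines. It also provides explicit extremal functions, so that no dual space has to be identified. Moreover, $U$ is comparable to a sum of squared moduli of analytic functions, and so it can be used to test \eqref{eq:main} directly. The outside results we need are Khinchine's inequality and the classical $H^p$ bounds for the nontangential maximal function and the area integral, all of which are also used in~\cite{PR}.

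The individual devices have earlier sources. The maximum principle is the boundedness principle of potential theory~\cite[Section~2.6]{AH}, and its use to estimate powers of a potential follows Grigor'yan and Verbitsky~\cite[Section~2]{GV}. The three-term equivalence is of the type of Wolff's inequality; see~\cite{COV} for a dyadic version. Weighting by a power of a square function, as in Section~\ref{sec:D}, is familiar from martingale duality~\cite{Gar}. The covering argument goes back to H\"ormander~\cite{Ho}, and its application to geometrically spaced levels parallels~\cite{Lu91,PR}. Random signs were brought to this problem by Luecking~\cite{Lu91,Lu93}; we average on both sides of the inequality, as Marcinkiewicz and Zygmund do in~\cite{MZ39}. Our contribution is to combine these devices into a proof that bypasses tent space theory.

\section{Preliminary results}

Fix $p,q,n,r$ and $\om$. Implicit constants may depend on these, on auxiliary exponents, and on the bound in the condition being assumed, but never on points, test functions, auxiliary measures or truncations. Set
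    $$
    W(a)=(1-|a|)\widehat\om(|a|),\qquad Q_\rho(a)=\{z\in\D:|1-\overline az|\le\rho(1-|a|)\},
    $$
and $Q(a)=Q_\kappa(a)$ with $\kappa=3/(1-r)$. Iterating the doubling condition gives $\beta>0$ such that
    \begin{equation}\label{eq:doubling}
    W(a)\le W(b)\lesssim\left(\frac{1-|b|}{1-|a|}\right)^\beta W(a),\quad |b|\le|a|.
    \end{equation}
Since $|w-z|\le|1-\overline wz|$, we have
    \begin{equation}\label{eq:triangle}
    \max\{1-|a|,1-|z|\}\le|1-\overline az|\le|1-\overline aw|+|1-\overline wz|,\quad a,w,z\in\D.
    \end{equation}
We also use the inclusions
    \begin{equation}\label{eq:inclusions}
    T(a)\subset S(a)\subset Q_3(a)\subset Q(a),\qquad \Delta(a,r)\subset Q(a).
    \end{equation}
Indeed, $|1-\overline az|\le1-|a|^2+|\arg(z/a)|$ on $S(a)$, and $|1-\overline az|\le(1-|a|^2)/(1-r)$ on $\Delta(a,r)$. In the other direction, if $\rho\ge3$ and $\varepsilon=\rho(1-|a|)<1/5$, then
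    \begin{equation}\label{eq:big-tent}
    Q_\rho(a)\subset T(b),\qquad b=(1-5\varepsilon)a/|a|,
    \end{equation}
because each $z\in Q_\rho(a)$ satisfies $1-|z|\le\varepsilon$ and $|\arg(z/a)|\le\arcsin\varepsilon<2\varepsilon\le\frac12(|z|-|b|)$.

For $\alpha\ge1$ and a measure $\sigma$ with $\sigma(\{0\})<\infty$, define
    \begin{equation}\label{eq:MM}
    \MM_\alpha(\sigma)(\z)=\sigma(\D)+\sup_{b\in\G(\z)}\frac{\sigma(T(b))}{\om(T(b))^\alpha}.
    \end{equation}

\begin{lemma}\label{le:basic}
Let $a\ne0$ and $\rho\ge3$.
\begin{itemize}
\item[\rm(i)] $\om(T(a))\asymp\om(S(a))\asymp W(a)$.
\item[\rm(ii)] $\sigma(Q_\rho(a))\lesssim(\rho^\beta W(a))^\alpha\MM_\alpha(\sigma)(\z)$ for all $\z\in T(a)$.
\item[\rm(iii)] $\om(Q_\rho(a))\lesssim\rho^\beta W(a)$, and $\int_\D k_a^t\,\om\,dA\lesssim W(a)$ if $\lambda t>\beta$.
\item[\rm(iv)] If the supremum in \eqref{eq:MM} is finite $\om\,dA$-almost everywhere, then $\sigma(\D)<\infty$. Consequently, $M_{\om,\alpha}(\sigma)\in L^t_\om$ implies $\MM_\alpha(\sigma)\in L^t_\om$, $1\le t\le\infty$.
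\end{itemize}
\end{lemma}

\begin{proof}
(i) Clearly $\om(T(a))\le\om(S(a))\le W(a)$. The tent $T(a)$ contains all $\z\in\D$ with $|\z|>\frac{1+|a|}2$ and $|\arg(\z/a)|<\frac{1-|a|}4$, so doubling gives $\om(T(a))\gtrsim W(a)$.

(ii) If $\rho(1-|a|)<1/5$, the point $b$ in \eqref{eq:big-tent} belongs to $\G(\z)$, and $\om(T(b))\lesssim\rho^\beta W(a)$ by \eqref{eq:doubling}. Otherwise $\rho^\beta W(a)\gtrsim W(0)$ by \eqref{eq:doubling}, and the term $\sigma(\D)$ suffices.

(iii) Take $d\sigma=\om\,dA$ and $\alpha=1$ in (ii), and use $k_a^t\lesssim\sum_{j\ge2}2^{-j\lambda t}\chi_{Q_{2^j}(a)}$.

(iv) As $x\to0^+$, the tents $T(x\z)$ increase to the sector $|\arg(z/\z)|<1/2$. This sector thus has finite $\sigma$-measure whenever the supremum is finite at $\z$. Since $\om$ is radial, finitely many such sectors cover $\D\setminus\{0\}$. For the last assertion, the supremum is $\lesssim M_{\om,\alpha}(\sigma)(\z)$ by (i).
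\end{proof}

By (i) and Fubini's theorem, if $G\ge0$ and $\nu(\{0\})=0$, then
    \begin{equation}\label{eq:fubini}
    \int_\D GW\,d\nu\asymp\int_\D\left(\int_{\G(\z)}G\,d\nu\right)\om(\z)\,dA(\z).
    \end{equation}

Write $N(f)(\z)=\sup_{\G(\z)}|f|$. The Hardy--Littlewood maximal theorem~\cite[Chapter~II]{Garnett} and the area theorem~\cite{MZ38} (see also~\cite{Pav}) state that, for $0<p<\infty$ and $g\in H^p$, the functions $N(g)$ and $(\int_{\G(\cdot)}|g'|^2dA)^{1/2}$ on the unit circle have $L^p$-norms at most $C(p)\|g\|_{H^p}$. Apply this to $g(z)=f(xz)$, note that $\G(xe^{i\theta})=x\G(e^{i\theta})$, and integrate against $x\om(x)\,dx$. We get
    \begin{equation}\label{eq:hardy}
    \int_\D N(f)^p\om\,dA+\int_\D\left(\int_{\G(\z)}|f'|^2dA\right)^{p/2}\om(\z)\,dA(\z)\lesssim\|f\|_{A^p_\om}^p.
    \end{equation}

Finally, for $0\le m\le n$ and $u>0$, Cauchy's estimate and the subharmonicity of $|f^{(m)}|^u$ give
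    \begin{equation}\label{eq:local}
    \left((1-|z|)^n|f^{(n)}(z)|\right)^u\lesssim\int_{\Delta(z,r)}\left((1-|w|)^m|f^{(m)}(w)|\right)^u dh(w).
    \end{equation}
The relation $w\in\Delta(z,r)$ is symmetric and implies $1-|w|\asymp1-|z|$. Hence, by Fubini's theorem,
    \begin{equation}\label{eq:average}
    \|f^{(n)}\|_{L^q(\mu)}^q\lesssim\int_\D\left((1-|w|)^m|f^{(m)}(w)|\right)^q\Phi_\mu(w)W(w)\,dh(w).
    \end{equation}

\section{Potentials, coverings and test functions}

\subsection{Potentials}

Let $\nu\ne0$ be a finite positive measure with $\nu(\{0\})=0$, and let $U$ be its potential \eqref{eq:U}. Then $U$ is continuous and $0<2^{-\lambda}U(0)\le U\le\nu(\D)$.

\begin{lemma}\label{le:principles}
For all $a,z\in\D$ and $u>0$,
    \begin{equation}\label{eq:principles}
    k_a(z)U(a)\le2^\lambda U(z)\qquad\text{and}\qquad\int_{\{U\le u\}}k_b(z)\,d\nu(b)\le3^\lambda u.
    \end{equation}
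\end{lemma}

\begin{proof}
By \eqref{eq:triangle}, $(1-|a|)|1-\overline bz|\le2|1-\overline ba||1-\overline az|$. Thus $k_a(z)k_b(a)\le2^\lambda k_b(z)$, and integration in $b$ gives the first inequality.

If $E=\{U\le u\}$ is nonempty, choose $a\in E$ with $|1-\overline az|\le2\inf_{b\in E}|1-\overline bz|$. For $b\in E$, \eqref{eq:triangle} gives $|1-\overline ba|\le3|1-\overline bz|$, that is, $k_b(z)\le3^\lambda k_b(a)$. The integral is therefore at most $3^\lambda U(a)\le3^\lambda u$.
\end{proof}

Since $k_a(\z)\ge3^{-\lambda}$ for $a\in\G(\z)$, it follows that
    \begin{equation}\label{eq:lens}
    \nu(\G(\z))+N(U)(\z)\lesssim U(\z),\qquad \nu(\G(\z)\cap\{U\le u\})\lesssim u.
    \end{equation}

\begin{proposition}\label{pr:wolff}
Let $0<t<\infty$ and $\tau=\min\{1,t\}$. Then
    \begin{equation}\label{eq:power}
    \int_{\G(\z)}U^{t-1}d\nu\lesssim\nu(\G(\z))^\tau U(\z)^{t-\tau}\lesssim U(\z)^t.
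    \end{equation}
If $\lambda\tau>\beta$, then also
    \begin{equation}\label{eq:wolff}
    \int_\D U^t\om\,dA\asymp\int_\D U^{t-1}W\,d\nu\asymp\int_\D\nu(\G(\z))^t\om(\z)\,dA(\z).
    \end{equation}
\end{proposition}

\begin{proof}
For $t\ge1$, \eqref{eq:power} is immediate from \eqref{eq:lens}. For $t<1$, write $U^{t-1}=(1-t)\int_U^\infty u^{t-2}du$ and use \eqref{eq:lens} to get
    $$
    \int_{\G(\z)}U^{t-1}d\nu\lesssim\int_0^\infty u^{t-2}\min\{u,\nu(\G(\z))\}\,du\lesssim\nu(\G(\z))^t.
    $$

Next we claim that
    \begin{equation}\label{eq:iterate}
    U(z)^t\lesssim\int_\D k_a(z)^\tau U(a)^{t-1}d\nu(a).
    \end{equation}
If $t<1$, the first inequality in \eqref{eq:principles} gives $k_a(z)U(z)^{t-1}\lesssim k_a(z)^tU(a)^{t-1}$, and we integrate in $a$. If $t\ge1$, the second one with $u=3^{-\lambda}U(z)/2$ shows that $\int_{\{U>u\}}k_a(z)\,d\nu(a)\ge U(z)/2$, so the right side of \eqref{eq:iterate} is at least $u^{t-1}U(z)/2$.

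Call the three integrals in \eqref{eq:wolff} $I_1,I_2,I_3$. Then
    $$
    I_3\lesssim I_1\lesssim I_2\lesssim I_3^{\tau/t}I_1^{1-\tau/t}.
    $$
The first step is \eqref{eq:lens}, the second is \eqref{eq:iterate} with Lemma~\ref{le:basic}(iii), and the third is \eqref{eq:fubini}, \eqref{eq:power} and H\"older's inequality. As $0<I_1<\infty$, the three integrals are comparable.
\end{proof}

Whenever \eqref{eq:wolff} is used, $\lambda$ is taken large enough for the exponent $t$ in question.

\subsection{Coverings}

\begin{lemma}\label{le:vitali}
For each $F:\D\setminus\{0\}\to[0,\infty)$ there is a countable set $Z\subset\{F>0\}$ such that
    \begin{equation}\label{eq:cover}
    \sup_{b\ne0}F(b)\chi_{Q(b)}\le2\sup_{a\in Z}F(a)\chi_{Q_{5\kappa}(a)}
    \end{equation}
and, for every $u>0$ and any sets $E(a)\subset Q(a)$,
    \begin{equation}\label{eq:lacunary}
    \sum_{a\in Z}F(a)^u\chi_{E(a)}\le C(u)\sup_{a\in Z}F(a)^u\chi_{E(a)}.
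    \end{equation}
\end{lemma}

\begin{proof}
For $j\in\mathbb{Z}$, let $L_j=\{2^j<F\le2^{j+1}\}$. Choose a maximal disjoint family of sets $Q(a)$ with $a\in L_j$ and $1-|a|>1/2$, enlarge it to a maximal one with $a\in L_j$ and $1-|a|>1/4$, and so on. The chosen points form a set $Z_j$, which is countable because each $Q(a)$ has interior points. If $b\in L_j$, then $Q(b)$ meets some $Q(a)$ with $a\in Z_j$ and $1-|b|\le2(1-|a|)$, and then $Q(b)\subset Q_{5\kappa}(a)$ by \eqref{eq:triangle}. So $Z=\bigcup_jZ_j$ satisfies \eqref{eq:cover}. At any point, each $Z_j$ contributes at most one term to the sum in \eqref{eq:lacunary}, which is thus dominated by a geometric series.
\end{proof}

The following variant of an inequality in~\cite{PR} is an immediate consequence.

\begin{proposition}\label{pr:carleson}
If $\alpha\ge1$, $\sigma(\{0\})=0$ and $F\ge0$ is continuous in $\D$, then
    $$
    \left(\int_\D F^\alpha d\sigma\right)^{1/\alpha}\lesssim\int_\D N(F)\,\MM_\alpha(\sigma)^{1/\alpha}\om\,dA.
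    $$
\end{proposition}

\begin{proof}
Take $Z$ from Lemma~\ref{le:vitali}. Since $b\in Q(b)$, \eqref{eq:cover} and Lemma~\ref{le:basic}(i),(ii) bound the left side by a constant times
    $$
    \sum_{a\in Z}F(a)\sigma(Q_{5\kappa}(a))^{1/\alpha}\lesssim\sum_{a\in Z}F(a)\int_{T(a)}\MM_\alpha(\sigma)^{1/\alpha}\om\,dA.
    $$
By \eqref{eq:lacunary}, $\sum_{a\in Z}F(a)\chi_{T(a)}\lesssim N(F)$.
\end{proof}

\subsection{Test functions}

\begin{lemma}\label{le:test}
Assume that \eqref{eq:main} holds for some $n\ge0$. Then
    \begin{equation}\label{eq:single}
    \mu(Q(a))\lesssim W(a)^{q/p}(1-|a|)^{nq},\quad a\ne0.
    \end{equation}
If $q\le p$, then every finite positive measure $\nu$ with $\nu(\{0\})=0$ satisfies
    \begin{equation}\label{eq:test}
    \int_\D\left(\int_\D\frac{\chi_{Q(a)}(z)\,d\nu(a)}{(1-|a|)^{2n}}\right)^{q/2}d\mu(z)
    \lesssim\left(\int_\D\nu(\G(\z))^{p/2}\om(\z)\,dA(\z)\right)^{q/p}.
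    \end{equation}
\end{lemma}

\begin{proof}
Take $\lambda>\beta\max\{1,2/p\}$, and for $a\ne0$ put
    $$
    g_a(z)=\left(\frac{1-|a|}{1-\overline{a^*}z}\right)^{\lambda/2},\qquad a^*=\frac{1+|a|}{2}\frac{a}{|a|}.
    $$
Since $|a^*-a|\le\frac12|1-\overline az|$ and $|a^*|\ge\frac12$, we have $|g_a|^2\asymp k_a$ in $\D$ and $|g_a^{(n)}|\asymp(1-|a|)^{-n}$ on $Q(a)$. Thus \eqref{eq:single} follows from \eqref{eq:main} with $f=g_a$ and Lemma~\ref{le:basic}(iii).

Let $\nu\ne0$, let $(e_j)$ be an orthonormal basis of $L^2(\nu)$, and define bounded analytic functions by $f_j(z)=\int_\D g_a(z)\overline{e_j(a)}\,d\nu(a)$. Parseval's identity gives
    $$
    \sum_j|f_j(z)|^2\asymp U(z),\qquad\sum_j|f_j^{(n)}(z)|^2=\int_\D|g_a^{(n)}(z)|^2d\nu(a).
    $$
Let $\varepsilon_j$ be independent random signs. Khinchine's inequality states that $\mathbb{E}|\sum\varepsilon_jc_j|^u\asymp(\sum|c_j|^2)^{u/2}$ for finite sums of complex numbers and $0<u<\infty$. Using it with $u=q$ and $u=p$, and using \eqref{eq:main} and Jensen's inequality in between, we find
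    \begin{align*}
    \int_\D\Big(\sum_{j\le J}|f_j^{(n)}|^2\Big)^{q/2}d\mu
    &\lesssim\mathbb{E}\Big\|\sum_{j\le J}\varepsilon_jf_j\Big\|_{A^p_\om}^q
    \le\Big(\mathbb{E}\Big\|\sum_{j\le J}\varepsilon_jf_j\Big\|_{A^p_\om}^p\Big)^{q/p}\\
    &\lesssim\left(\int_\D U^{p/2}\om\,dA\right)^{q/p}.
    \end{align*}
Let $J\to\infty$ and apply \eqref{eq:wolff} with $t=p/2$.
\end{proof}

\section{Carleson measures for $A^p_\om$}

Since $|f(0)|\lesssim\|f\|_{A^p_\om}$, a mass at the origin affects neither \eqref{eq:main} with $n=0$ nor the functions $B_\mu$ and $M_{\om,\alpha}(\mu)$. We remove it when comparing these conditions.

\subsection{Case $0<q<p<\infty$}

The next lemma gives the necessary condition both here and in Theorem~\ref{thm:2}(a)(iii).

\begin{lemma}\label{le:maximal}
Let $q<p$, and let $n=0$ or $q\ge2$. Put $\Psi(a)=\mu(Q(a))W(a)^{-1}(1-|a|)^{-nq}$. If \eqref{eq:main} holds, then $\sup_{b\ne0}\Psi(b)\chi_{Q(b)}$ has a majorant in $L^{p/(p-q)}_\om$.
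\end{lemma}

\begin{proof}
Write $t=p/(p-q)$. The function $\Psi$ is finite by \eqref{eq:single}; let $Z$ be the set given for it by Lemma~\ref{le:vitali}. For a finite set $Y\subset Z$, put
    $$
    X=\sum_{a\in Y}\Psi(a)^tW(a),\qquad\nu=\sum_{a\in Y}\Psi(a)^{2/(p-q)}\delta_a,
    $$
and $x_a=\Psi(a)^{2/(p-q)}(1-|a|)^{-2n}\chi_{Q(a)}$. Then $\sum x_a^{q/2}\lesssim(\sum x_a)^{q/2}$; this is trivial if $q\ge2$ and follows from \eqref{eq:lacunary} if $n=0$. Also $\nu(\G(\cdot))^{p/2}\lesssim\sum_{a\in Y}\Psi(a)^t\chi_{T(a)}$ by \eqref{eq:lacunary}. Hence \eqref{eq:test} gives
    $$
    X=\int_\D\sum_{a\in Y}x_a^{q/2}\,d\mu\lesssim\int_\D\Big(\sum_{a\in Y}x_a\Big)^{q/2}d\mu\lesssim X^{q/p}.
    $$
Thus $X\lesssim1$ independently of $Y$, and $\sum_{a\in Z}\Psi(a)^t\om(Q_{5\kappa}(a))<\infty$ by Lemma~\ref{le:basic}(iii). The right side of \eqref{eq:cover} is the required majorant.
\end{proof}

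\begin{proof}[Proof of Theorem~\ref{thm:1}(a)]
Let $t=p/(p-q)$.

(i)$\Rightarrow$(iii). This is Lemma~\ref{le:maximal} with $n=0$, because $S(b)\subset Q(b)$.

(iii)$\Rightarrow$(ii). By Lemma~\ref{le:basic}(iv), $\MM_1(\mu)\in L^t_\om$. For $R<1$, let $U$ be the potential of $d\nu(a)=\chi_{\{|a|\le R\}}\,d\mu(a)/\om(T(a))$, which we may assume to be nonzero. Then \eqref{eq:wolff}, Proposition~\ref{pr:carleson}, \eqref{eq:lens} and H\"older's inequality give
    $$
    \|U\|_{L^t_\om}^t\lesssim\int_\D U^{t-1}d\mu\lesssim\int_\D U^{t-1}\MM_1(\mu)\,\om\,dA\le\|U\|_{L^t_\om}^{t-1}\|\MM_1(\mu)\|_{L^t_\om}.
    $$
So $\|\nu(\G(\cdot))\|_{L^t_\om}\lesssim\|\MM_1(\mu)\|_{L^t_\om}$, and $\nu(\G(\cdot))$ increases to $B_\mu$ as $R\to1^-$.

(ii)$\Rightarrow$(i). By Fubini's theorem, H\"older's inequality and \eqref{eq:hardy},
    $$
    \int_\D|f|^qd\mu\le\int_\D N(f)^qB_\mu\,\om\,dA\lesssim\|f\|_{A^p_\om}^q\|B_\mu\|_{L^t_\om}.\qedhere
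    $$
\end{proof}

\subsection{Case $0<p\le q<\infty$}

\begin{proposition}\label{pr:p<q}
Let $p\le q$.
\begin{itemize}
\item[\rm(i)] If $M_{\om,q/p}(\sigma)\in L^\infty$, then $\sigma$ is a $q$-Carleson measure for $A^p_\om$.
\item[\rm(ii)] If $p<q$, $n\ge0$ and $\Phi_\mu\lesssim W^{q/p-1}$ almost everywhere, then \eqref{eq:main} holds.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), apply Proposition~\ref{pr:carleson} with $F=|f|^p$ and $\alpha=q/p$, and then Lemma~\ref{le:basic}(iv) and \eqref{eq:hardy}. For (ii), \eqref{eq:average} with $m=0$ gives $\|f^{(n)}\|_{L^q(\mu)}\lesssim\|f\|_{L^q(\sigma)}$, where $d\sigma=W^{q/p}dh$. Part (i) applies to $\sigma$ because
    $$
    \sigma(S(b))\lesssim(1-|b|)\,\widehat\om(|b|)^{q/p}\int_{|b|}^1(1-x)^{q/p-2}dx\asymp W(b)^{q/p}.\qedhere
    $$
\end{proof}

The conditions in Theorem~\ref{thm:1}(b) and (c) are sufficient by this proposition, and necessary by \eqref{eq:single} and \eqref{eq:inclusions}. This completes the proof of Theorem~\ref{thm:1}.

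\section{Differentiation operators from $A^p_\om$ to $L^q(\mu)$}\label{sec:D}

In this section $n\ge1$ and $\Phi=\Phi_\mu$. Put $s=2/(2-q)$ if $q<2$, and $s=\infty$ if $q\ge2$.

\begin{proposition}\label{pr:sufficient}
Each condition in Theorem~\ref{thm:2}(a) implies \eqref{eq:main} in its range of exponents. So does the condition $\Phi\in L^\infty$ when $q=p\ge2$.
\end{proposition}

\begin{proof}
Dilations do not increase the $A^p_\om$-norm, so by Fatou's lemma we may assume that $f$ is nonconstant and analytic in a neighborhood of $\overline\D$. Let $F(z)=(1-|z|^2)|f'(z)|$, and let $U$ be the potential of $d\nu=|f'|^2dA=F^2dh$. By \eqref{eq:wolff} and \eqref{eq:hardy},
    \begin{equation}\label{eq:square}
    \int_\D U^{p/2}\om\,dA\asymp\int_\D U^{p/2-1}W\,d\nu\lesssim\|f\|_{A^p_\om}^p.
    \end{equation}
By \eqref{eq:average} with $m=1$, it suffices to show that $I=\int_\D F^q\Phi W\,dh\lesssim\|f\|_{A^p_\om}^q$.

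First we claim that
    $$
    \int_{\G(\z)}F^q\Phi\,dh\lesssim U(\z)^{q/2}A_s(\Phi)(\z).
    $$
For $q<2$ this follows from H\"older's inequality and \eqref{eq:lens}. For $q\ge2$ and $a\in\G(\z)$, \eqref{eq:local}, \eqref{eq:inclusions} and \eqref{eq:lens} give $F(a)^2\lesssim\nu(\Delta(a,r))\lesssim U(a)\lesssim U(\z)$. Hence $\int_{\G(\z)}F^qdh\lesssim U(\z)^{q/2-1}\nu(\G(\z))\lesssim U(\z)^{q/2}$, and the claim follows. Now \eqref{eq:fubini}, H\"older's inequality and \eqref{eq:square} yield
    $$
    I\lesssim\|f\|_{A^p_\om}^q\|A_s(\Phi)\|_{L^{p/(p-q)}_\om},
    $$
where $p/(p-q)=\infty$ if $q=p$. This settles every case except $q=p<2$.

In that case put $d\sigma=\Phi^sW\,dh$. The hypothesis and Lemma~\ref{le:basic}(iv) show that $\MM_1(\sigma)\in L^\infty$, so $\int_\D U^{p/2}d\sigma\lesssim\int_\D U^{p/2}\om\,dA$ by Proposition~\ref{pr:carleson} and \eqref{eq:lens}. H\"older's inequality and \eqref{eq:square} then give
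    $$
    I\le\left(\int_\D U^{p/2-1}W\,d\nu\right)^{p/2}\left(\int_\D U^{p/2}d\sigma\right)^{1-p/2}\lesssim\|f\|_{A^p_\om}^p.\qedhere
    $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(b)]
The implication (i)$\Rightarrow$(ii) follows from \eqref{eq:single}, and (iii)$\Rightarrow$(i) from Propositions~\ref{pr:p<q} and~\ref{pr:sufficient}.

Assume (ii). Since $S(b)\subset S(z)$ whenever $|\arg(z/b)|<\frac12(|b|-|z|)$, and $W$ is continuous, we have $\mu(S(b))\lesssim W(b)^{q/p}(1-|b|)^{nq}$ for every $b\ne0$. This gives (iii) for $\kappa(1-|z|)<1/5$, by \eqref{eq:inclusions}, \eqref{eq:big-tent} and \eqref{eq:doubling}. For the remaining $z$ it is enough that $\mu(\D)<\infty$, which holds by Lemma~\ref{le:basic}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(a)]
Sufficiency is Proposition~\ref{pr:sufficient}, so assume \eqref{eq:main}. If $2\le q<p$, then $A_\infty(\Phi)\lesssim\sup_b\Psi(b)\chi_{Q(b)}$ by \eqref{eq:inclusions}, and Lemma~\ref{le:maximal} gives (iii).

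Let $q<2$. Suppose that $G\ge0$ is a bounded Borel function with compact support in $\D$. Since $h(\Delta(z,r))$ does not depend on $z$, Fubini's theorem and H\"older's inequality give
    \begin{align*}
    \int_\D G\Phi W\,dh&\asymp\int_\D\int_{\Delta(z,r)}\frac{G(a)\,dh(a)}{(1-|a|)^{nq}}\,d\mu(z)\\
    &\lesssim\int_\D\left(\int_{\Delta(z,r)}\frac{G(a)^{2/q}dh(a)}{(1-|a|)^{2n}}\right)^{q/2}d\mu(z).
    \end{align*}
Therefore \eqref{eq:test}, applied to the measure $G^{2/q}dh$, shows that
    \begin{equation}\label{eq:dual}
    \int_\D G\Phi W\,dh\lesssim\left(\int_\D\left(\int_{\G(\z)}G^{2/q}dh\right)^{p/2}\om(\z)\,dA(\z)\right)^{q/p}.
    \end{equation}
It remains to choose $G$. Note that $\Phi$ is bounded on each disc $D_R=\{|a|\le R\}$, $R<1$, and that $2(s-1)/q=s$.

(i) Let $q<p$. Put $d\nu=\Phi^s\chi_{D_R}dh$, which we may assume to be nonzero, and let $U$ be its potential. Choose
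    $$
    t=\frac{p}{s(p-q)},\qquad G=\Phi^{s-1}U^{t-1}\chi_{D_R}.
    $$
Then $G\Phi\,dh=U^{t-1}d\nu$. Since $2(t-1)/q=(2-p)/(p-q)=2t/p-1$, we also have $G^{2/q}dh=U^{2t/p-1}d\nu$, and so $\int_{\G(\z)}G^{2/q}dh\lesssim U(\z)^{2t/p}$ by \eqref{eq:power}. Thus \eqref{eq:wolff} and \eqref{eq:dual} yield
    $$
    \int_\D U^t\om\,dA\asymp\int_\D U^{t-1}W\,d\nu\lesssim\left(\int_\D U^t\om\,dA\right)^{q/p}.
    $$
Hence $\int_\D\nu(\G(\z))^t\om(\z)\,dA(\z)\lesssim1$. As $R\to1^-$, $\nu(\G(\cdot))^t$ increases to $A_s(\Phi)^{p/(p-q)}$, and (i) follows.

(ii) Let $q=p$. Fix $b\ne0$, and put $E=T(b)\cap D_R$, $G=\Phi^{s-1}\chi_E$ and $X=\int_E\Phi^sW\,dh<\infty$. If $\G(\z)$ meets $T(b)$, then $\z\in Q_6(b)$ by \eqref{eq:triangle} and \eqref{eq:inclusions}. So \eqref{eq:dual}, H\"older's inequality and \eqref{eq:fubini} give
    $$
    X\lesssim\int_{Q_6(b)}\left(\int_{\G(\z)\cap E}\Phi^sdh\right)^{p/2}\om(\z)\,dA(\z)\lesssim\om(Q_6(b))^{1-p/2}X^{p/2}.
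    $$
By Lemma~\ref{le:basic}, $X\lesssim\om(T(b))$. Letting $R\to1^-$, we obtain $\Phi\in T^\infty_s(h,\om)$.
\end{proof}

\end{document}
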